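\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tr}{\mathrm{tr}}
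\newcommand{\One}{\mathbf{1}}
\newcommand{\larc}[1]{\overset{#1}{\frown}}

\begin{document}

\title{Restrictions and tensor products of irreducible characters\\ of $U_n(q)$: powers of $q$ or arbitrary point counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The branching coefficients of supercharacters of the unitriangular group $U_n(q)$ are polynomials in $q$, and Lewis and Thiem showed that a bipartite matching decides when they vanish. This paper treats the irreducible characters themselves, over every finite field, and finds a dichotomy. If $U_m(q)$ sits in a corner of $U_n(q)$, then every restriction multiplicity is zero or a power of $q$, which extends Isaacs' theorem on character degrees. For every other type of coordinate embedding, the number of $\FF_q$-points of an arbitrary variety occurs as a multiplicity. This happens already when one middle row and column are deleted. Arbitrary point counts also occur in tensor products of the irreducible characters indexed by set partitions, and deciding whether such a coefficient is nonzero is NP-complete. The matching criterion for the trivial character, however, holds for all irreducible characters.
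\end{abstract}

\section{Introduction}

No classification of the irreducible characters of the group $U_n(q)$ of unipotent upper-triangular matrices is known, and few statements are known to hold for all of them. The best known is Isaacs' theorem \cite{Is95} that their degrees are powers of $q$. In large characteristic the orbit method indexes them by coadjoint orbits \cite{Ka77} and converts multiplicities into counting problems on these orbits \cite{Pa12}. In small characteristic even the orbit formula for the characters fails \cite{IK98,Ma11}. The supercharacters of Andr\'e \cite{An95} and Yan \cite{Ya01} avoid these difficulties by collecting the irreducible characters into families indexed by labeled set partitions.

For the subgroups $U_K\subseteq U_n$ supported on a subset $K\subseteq\{1,\ldots,n\}$, supercharacters have a branching theory that resembles that of the symmetric group.
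\begin{enumerate}
\item[(a)] Restrictions and tensor products are computed by local rules on arcs, and their coefficients are polynomials in $q$ \cite{Ya01,Th10,TV09}. See \cite{BT14} for explicit families.
\item[(b)] The coefficients depend on the position of $K$, and the corner embeddings have Pieri-type rules \cite{MT09,TV09}.
\item[(c)] A coefficient is nonzero exactly when a certain bipartite graph has a complete matching \cite{LT09}.
\end{enumerate}
This paper asks how much of this theory belongs to the irreducible characters that the supercharacters approximate.

Write $\bullet$ for each element of $K$ and $\circ$ for each element of its complement, and collapse each run of equal symbols to one letter. The resulting word is the \emph{type} of $K$. The corner embeddings have types $\bullet$, $\bullet\circ$ and $\circ\bullet$. The main results are the following, and they hold for every prime power $q$.
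\begin{description}
\item[Theorem \ref{MainTheorem}.] If the type of $K$ has at most two letters, then every multiplicity in the restriction of an irreducible character of $U_n$ to $U_K$ is zero or a power of $q$. For every longer type and every scheme $X$ of finite type over $\ZZ$, some multiplicity of that type is exactly $|X(\FF_q)|$.
\item[Theorem \ref{TensorTheorem}.] Each supercharacter $\chi^\lambda$ has a canonical irreducible constituent $\psi^\lambda$. For every $X$ there are set partitions $\lambda$ and $\mu$ with $\langle\psi^\lambda\otimes\psi^\mu,\psi^\lambda\rangle=|X(\FF_q)|$.
\item[Corollary \ref{NPCorollary}.] For each fixed $q$, deciding whether $\psi^\nu$ occurs in $\psi^\lambda\otimes\psi^\mu$ is NP-complete.
\end{description}
Thus (a) and (c) fail for irreducible characters as badly as they can, while the dependence on position in (b) becomes a dichotomy. Two combinatorial rules do survive.
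\begin{description}
\item[Theorem \ref{SuperTheorem}.] The matching criterion of \cite{LT09} decides, for every $K$ and every irreducible character of $U_n$, whether the restriction to $U_K$ contains the trivial character.
\item[Theorem \ref{ExplicitTheorem}.] For a corner embedding, the multiplicity of $\psi^\mu$ in the restriction of $\psi^\lambda$ can be read from a bipartite graph whose components are paths.
\end{description}

The first half of Theorem \ref{MainTheorem} is proved for any one-sided ideal of any finite nilpotent $\FF_q$-algebra (Theorem \ref{IdealTheorem}). The proof writes the multiplicity in terms of two character degrees of larger algebra groups, using the induction functor of Dat \cite{Da09} and Crisp, Meir and Onn \cite{CMO16}, and then applies Isaacs' theorem. For general irreducible characters this is not a combinatorial rule. Our results concern individual coefficients, and say nothing about Higman's question \cite{Hi60} on the total number of irreducible characters.

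The closest precedents for the second half are the pattern groups with non-polynomial class numbers of Halasi and P\'alfy \cite{HP11}, and the reductions of Evseev \cite{Ev11} and of Pak and Soffer \cite{PS15}, which find other algebra groups inside the character theory of $U_n(q)$. These works count characters rather than multiplicities. The encoding of equations by points and lines goes back to von Staudt, and is used as in \cite{Mn88,BB03}. Corollary \ref{NPCorollary} is an analogue of the NP-hardness of Kronecker positivity for the symmetric group \cite{IMW17}.

\section{Preliminaries}

This section fixes notation for supercharacters and Kirillov characters, and sets up the version of the little group method that produces all of our examples.

\subsection{Set partitions and supercharacters}

Fix a prime power $q$ and a nontrivial homomorphism $\vartheta:\FF_q^+\to\CC^\times$. An \emph{algebra group} is a group $1+J$, where $J$ is a finite-dimensional nilpotent associative $\FF_q$-algebra.

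\begin{theorem}[\cite{Is95}]\label{IsaacsTheorem}
The degree of every irreducible character of an algebra group over $\FF_q$ is a power of $q$.
\end{theorem}

Let $[n]=\{1,\ldots,n\}$. For $K\subseteq[n]$, let $\fn_K$ be the span of the matrix units $e_{ij}$ with $i<j$ in $K$, and let $U_K=1+\fn_K$. We write $\fn_n$ and $U_n$ when $K=[n]$.

A \emph{$q$-set partition} of $K$ is a set $\lambda$ of arcs $i\larc{a}j$, with $i<j$ in $K$ and $a\in\FF_q^\times$, no two of which share a left endpoint or share a right endpoint. Let $\cS_K(q)$ be the set of these. Ordinary set partitions are those with all labels equal to $1$, and we omit such labels. Let $\lambda_{ij}$ be the label of the arc from $i$ to $j$, or $0$ if there is no such arc, and define
$$f_\lambda\in\fn_K^*\qquad\text{by}\qquad f_\lambda(x)=\sum_{i<j}\lambda_{ij}x_{ij}.$$

A \emph{superclass function} of $U_K$ is a function $\phi$ with $\phi(1+uxv)=\phi(1+x)$ for all $u,v\in U_K$ and $x\in\fn_K$. The supercharacters $\chi^\lambda$, for $\lambda\in\cS_K(q)$, are a basis of these functions. Every irreducible character is a constituent of exactly one $\chi^\lambda$, and $\chi^\lambda$ is a scalar multiple of $\sum_\psi\psi(1)\psi$, summed over its irreducible constituents \cite{DI08}.

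\subsection{Kirillov characters}

Let $G=1+J$ be an algebra group. The functions $\theta_f(1+x)=\vartheta(f(x))$, for $f\in J^*$, are an orthonormal basis of the functions on $G$. Let $\cO_f$ be the orbit of $f$ under conjugation by $G$. The class function
$$\psi_f=|\cO_f|^{-1/2}\sum_{h\in\cO_f}\theta_h$$
has norm $1$. If it is a character, it is therefore irreducible, and we call it a \emph{Kirillov character}. If $H=1+L$ for a subalgebra $L\subseteq J$ and $g\in L^*$, then orthonormality gives
\begin{equation}\label{OrbitRestriction}
\langle\Res^G_H(\psi_f),\psi_g\rangle=\frac{\psi_f(1)\psi_g(1)}{|G|}\,\big|\{u\in G\mid f(u^{-1}xu)=g(x)\text{ for all }x\in L\}\big|.
\end{equation}
Similarly, for $f,g,h\in J^*$,
\begin{equation}\label{OrbitTensor}
\langle\psi_f\otimes\psi_g,\psi_h\rangle\neq0\qquad\text{if and only if}\qquad h\in\cO_f+\cO_g.
\end{equation}

For $\lambda\in\cS_K(q)$, let $\psi^\lambda=\psi_{f_\lambda}$. The orbit attached to a single arc $a\frown b$ of $[n]$ consists of the $q^{2(b-a-1)}$ functionals
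$$h\longmapsto\sum_{a\leq r<c\leq b}y_rh_{rc}x_c,\qquad\text{where } y_a=x_b=1.$$
Suppose that the indices strictly between $a$ and $b$ are split as $R\sqcup C$, and that every nonzero entry $h_{rc}$ with $a\leq r<c\leq b$ has $r\in R\cup\{a\}$ and $c\in C\cup\{b\}$. Then half of the parameters do not appear, and they cancel the factor $|\cO_f|^{-1/2}$. Thus
\begin{equation}\label{ArcFormula}
\psi^{a\frown b}(1+h)=\sum_{y\in\FF_q^R,\ x\in\FF_q^C}\vartheta\Big(\sum_{r,c}y_rh_{rc}x_c\Big),\qquad\text{where } y_a=x_b=1.
\end{equation}
If the arcs of $\mu$ span disjoint intervals, then $\psi^\mu$ is the product of the functions attached to its arcs, and so equals $\chi^\mu$.

\subsection{Little groups}

Let $\fa\subseteq\fn_n$ be a subalgebra spanned by matrix units, and cut $[n]$ into consecutive blocks $B_0,\ldots,B_k$. Write $\fa=\fm\oplus\fr$, where $\fm$ is block diagonal and $\fr$ is strictly block upper-triangular. Then $G=1+\fa$ is the semidirect product of $M=1+\fm$ and $N=1+\fr$.

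Suppose $f\in\fa^*$ vanishes outside the blocks in positions $(i-1,i)$. Since $f(\fr^2)=0$, the restriction $\theta$ of $\theta_f$ to $N$ is a linear character. Its stabilizer in $M$ is the algebra group
$$S=1+\fs,\qquad\text{where}\qquad\fs=\{s\in\fm\mid f(sy)=f(ys)\text{ for all }y\in\fr\},$$
which we call the \emph{little group} of $f$. For $\tau\in\Irr(S)$, let
$$\psi_{f,\tau}=\Ind_{SN}^G(\tau\theta).$$

When $\fa=\fn_n$, we may write $f(x)=\sum_i\tr(x_{i-1,i}A_i)$, where $x_{i-1,i}$ is a block of $x$ and $A_i:\FF_q^{B_{i-1}}\to\FF_q^{B_i}$ is linear. An element $(u_0,\ldots,u_k)\in M$ sends $A_i$ to $u_iA_iu_{i-1}^{-1}$, so
\begin{equation}\label{LittleGroup}
S=\{(u_0,\ldots,u_k)\in M\mid u_iA_i=A_iu_{i-1}\text{ for }1\leq i\leq k\}.
\end{equation}

\begin{lemma}\label{LittleLemma} Let $\tau\in\Irr(S)$.
\begin{enumerate}
\item[(a)] The character $\psi_{f,\tau}$ is irreducible. Its multiplicity in a $G$-module $Y$ equals the multiplicity of $\tau$ in the $\theta$-eigenspace of $N$ on $Y$.
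\item[(b)] If $\chi$ is a character of $G$ inflated from $M$, then $\langle\psi_{f,\One}\otimes\chi,\psi_{f,\tau}\rangle=\langle\Res_S^G(\chi),\tau\rangle$.
\item[(c)] If $g\in\fa^*$ vanishes on $\fr$ and $\tau$ is the Kirillov character of $g|_\fs$, then $\psi_{f,\tau}=\psi_{f+g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The induced module is a direct sum of eigenspaces of $N$ indexed by $M/S$, and its $\theta$-eigenspace affords $\tau$. Parts (a) and (b) follow by Frobenius reciprocity.

(c) Let $\dot\tau$ be the extension of $\tau$ by zero to $M$. For $a=(a_0,\ldots,a_k)\in M$ and $y\in\fr$, we have $a+y=a(1+a^{-1}y)$, so
$$\psi_{f,\tau}(a+y)=\frac1{|S|}\sum_{u\in M}\dot\tau(uau^{-1})\,\vartheta\big(f(ua^{-1}yu^{-1})\big).$$
The element $t=(a_i^{-i})_{0\leq i\leq k}$ of $M$ commutes with $a$. Replace $u$ by $ut$ in the sum, and put $s=uau^{-1}$. The $(i-1,i)$ block of the argument of $f$ becomes $s_{i-1}^{-i}y_i's_i^{i}$, where $y_i'$ is the corresponding block of $uyu^{-1}$. If $s\in S$, then $s^i$ fixes $f$, so $f(s_{i-1}^{-i}y_i's_i^i)=f(y_i')$. Therefore
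$$\psi_{f,\tau}(a+y)=\frac1{|S|}\sum_{u\in M}\dot\tau(uau^{-1})\,\vartheta\big(f(uyu^{-1})\big).$$
Now $\dot\tau$ is a positive multiple of the sum of the $\theta_h$ over those $h\in\fm^*$ with $h|_\fs$ in the $S$-orbit of $g|_\fs$. Extend each such $h$ by zero on $\fr$. Then $\psi_{f,\tau}$ is a nonnegative combination of functions $\theta_{h'}$, with each $h'$ conjugate to some $f+h$.

We claim that every such $f+h$ lies in $\cO_{f+g}$. Since $S$ fixes $f$, we may assume $h|_\fs=g|_\fs$. For $y\in\fr$ and $x\in\fa$, we have $(1+y)x(1+y)^{-1}\equiv x+yx-xy$ modulo $\fr^2$. So conjugation by $N$ adds to $f+g$ any of the functionals $x\mapsto f(yx-xy)$. These form a subspace with common kernel $\fs\oplus\fr$, so $h-g$ is one of them. This proves the claim. The class function $\psi_{f,\tau}$ is thus a positive multiple of $\psi_{f+g}$, and both have norm $1$.
\end{proof}

The next result is known (see \cite{Ma11}), and the lemma gives a short proof.

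\begin{proposition}
For $\lambda\in\cS_{[n]}(q)$, the function $\psi^\lambda$ is an irreducible constituent of $\chi^\lambda$.
\end{proposition}

\begin{proof}
We show by induction on $n$ that $\psi_h$ is a character of $1+\fa$ whenever $h\in\fa^*$ is nonzero on at most one matrix unit in each row. Use the blocks $\{1\}$ and $\{2,\ldots,n\}$, and write $h=f+g$ with $f$ the part in the first row. If $f=0$, then $\fs=\fm$. If $f$ is supported on $e_{1j}$, then $\fs$ is defined by $s_{lj}=0$ for all $l$ with $e_{1l}\in\fa$. In both cases $\fs$ is spanned by matrix units, so induction and Lemma \ref{LittleLemma}(c) apply. Finally, $\chi^\lambda$ is a positive multiple of the sum of the $\theta_h$ over the two-sided orbit of $f_\lambda$ \cite{DI08}, so $\langle\chi^\lambda,\psi^\lambda\rangle>0$.
\end{proof}

\subsection{Point counts}

Throughout, $X$ is a scheme of finite type over $\ZZ$. Only the function $q\mapsto|X(\FF_q)|$ matters, so we may cut $X$ into affine pieces and replace it by their disjoint union, which is affine. Move terms in its equations until all coefficients are nonnegative, and introduce a variable for each intermediate sum and product. This identifies $X(\FF_q)$, for all $q$, with the solutions $(z_0,\ldots,z_s)$ of a system
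\begin{equation}\label{NormalForm}
z_0=0,\qquad z_1=1,\qquad\text{and equations of the forms}\quad z_i+z_j=z_k,\quad z_iz_j=z_k.
\end{equation}

\section{Restriction coefficients}

This section proves the dichotomy. After stating it, we treat the corner embeddings by a degree formula in a group of $2\times2$ matrices. We then show that every algebra subgroup of a unitriangular group is a little group, and use this for the remaining embeddings.

\subsection{Main result}

\begin{theorem}\label{MainTheorem}
Let $w$ be an alternating word in $\bullet$ and $\circ$.
\begin{enumerate}
\item[(a)] If $w$ has at most two letters and $K\subseteq[n]$ has type $w$, then for all $\psi\in\Irr(U_n(q))$ and $\tau\in\Irr(U_K(q))$,
$$\langle\Res^{U_n}_{U_K}(\psi),\tau\rangle\in\{0,1,q,q^2,\ldots\}.$$
\item[(b)] If $w$ has at least three letters, then for every $X$ there are a subset $K\subseteq[n]$ of type $w$ and functionals $f\in\fn_n^*$, $g\in\fn_K^*$ with integer coefficients, all independent of $q$, such that for every $q$ the functions $\psi_f$ and $\psi_g$ are irreducible characters and
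$$\langle\Res^{U_n}_{U_K}(\psi_f),\psi_g\rangle=|X(\FF_q)|.$$
Each letter $\circ$ of $w$ may be taken to represent a single index.
\end{enumerate}
\end{theorem}

\begin{remark}
For $K=\{1\}$, part (a) is Isaacs' theorem for $U_n(q)$. Both behaviors occur among the embeddings of $U_{n-1}$ in $U_n$. Deleting the first or last index is governed by (a), and deleting a suitable middle index by (b).
\end{remark}

\begin{example}
Let $\lambda=\{1\frown4,\ 2\frown5\}$ and $K=\{1,2,4,5\}\subseteq[5]$. Writing $h_{ij}=h(e_{ij})$, the orbit of $f_\lambda$ in $\fn_5^*$ is given by
$$h_{15}=0,\qquad h_{14}=h_{25}=1,\qquad h_{12}+h_{13}h_{35}+h_{45}=0.$$
Exactly $q^2(2q-1)$ of its elements restrict to $f_\lambda$ on $\fn_K$. The character $\psi^\lambda$ has degree $q^3$ on $U_5$ and degree $q$ on $U_K$, so (\ref{OrbitRestriction}) gives $\langle\Res^{U_5}_{U_K}(\psi^\lambda),\psi^\lambda\rangle=2q-1$.
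\end{example}

\subsection{A degree formula}

Let $\Gamma$ be a finite group with subgroups $M$, $N^+$ and $N^-$, such that $M$ normalizes $N^\pm$ and multiplication $N^-\times M\times N^+\to\Gamma$ is bijective. Let $\pi(\gamma)\in M$ be the middle factor of $\gamma\in\Gamma$. Let $e^\pm\in\CC\Gamma$ be the average of the elements of $N^\pm$, and for $\sigma\in\Irr(M)$ let $e_\sigma\in\CC M$ be its central idempotent. The character $\Psi$ below is the one attached to $\sigma$ in \cite{Da09,CMO16}. We include a proof of the properties that we need.

\begin{lemma}\label{DegreeLemma}
The element $E=e^-e_\sigma e^+$ acts as a nonzero operator on exactly one irreducible $\Gamma$-module. Its character $\Psi$ satisfies
$$\frac1{|N^+||N^-|}\sum_{a\in N^+,\ b\in N^-}\sigma(\pi(ab))=\frac{\sigma(1)^2}{\Psi(1)}.$$
\end{lemma}

\begin{proof}
The elements $E^\pm=e_\sigma e^\pm$ are idempotents that commute with $M$, and $E=E^-E^+$. In any module, $E^\pm$ projects onto the $\sigma$-isotypic part of the $N^\pm$-fixed vectors. Since $\Gamma=(MN^-)(MN^+)$ and $MN^-\cap MN^+=M$, Mackey's formula gives
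$$\langle\Ind_{MN^-}^\Gamma(\sigma),\Ind_{MN^+}^\Gamma(\sigma)\rangle=1.$$
Hence there is exactly one irreducible module $Y$ with $E^+Y\neq0$ and $E^-Y\neq0$, and $E^+Y$ is irreducible for $M$. By Schur's lemma, $E^+E^-E^+$ acts on $Y$ as $zE^+$ for some $z\in\CC$. Since $E$ kills every other irreducible module, $E^2=zE$ in $\CC\Gamma$.

The trace of $E$ on $Y$ is $z\sigma(1)$. By uniqueness of factorization, the coefficient of the identity in $E$ is $\sigma(1)^2/|\Gamma|$. Computing the trace of $E$ on the regular module gives $\sigma(1)^2=\Psi(1)z\sigma(1)$, so $z=\sigma(1)/\Psi(1)$.

Let $\zeta\in\CC M$ be the average of the elements $\pi(ab)$. Since $e^-\gamma e^+=e^-\pi(\gamma)e^+$ for all $\gamma$,
$$E^2=e_\sigma e^-(e^+e^-)e^+=e^-e_\sigma\zeta e^+.$$
The coefficient of the identity on the right is $\sigma(1)\sigma(\zeta)/|\Gamma|$. Comparing with $E^2=zE$ gives $\sigma(\zeta)=z\sigma(1)$.
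\end{proof}

\begin{theorem}\label{IdealTheorem}
Let $G=1+J$ be an algebra group over $\FF_q$, and let $H=1+L$, where $L$ is a left ideal or a right ideal of $J$. For all $\psi\in\Irr(G)$ and $\tau\in\Irr(H)$, the multiplicity $\langle\Res^G_H(\psi),\tau\rangle$ is zero or a power of $q$.
\end{theorem}

\begin{proof}
By passing to the opposite algebra, we may assume $JL\subseteq L$. Let $\tilde J=\FF_q1\oplus J$. For $B=J$ and for $B=\tilde J$, the matrices
$$\mathcal A_B=\begin{pmatrix}J&L\\ B&L\end{pmatrix}$$
form an algebra, because $L$ is a left ideal. It is nilpotent, because all entries of a product of two of its elements lie in $J$. The algebra group $\Gamma_B=1+\mathcal A_B$ satisfies the hypotheses of Lemma \ref{DegreeLemma} with
$$N_B^-=\begin{pmatrix}1&0\\ B&1\end{pmatrix},\qquad M=\begin{pmatrix}G&0\\0&H\end{pmatrix},\qquad N^+=\begin{pmatrix}1&L\\0&1\end{pmatrix}.$$
Let $E_B$ and $\Psi_B$ be the element and the character attached to $\sigma=\psi\times\tau$. For $x\in L$ and $v\in B$, we have $1-v(1+xv)^{-1}x=(1+vx)^{-1}$, so
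$$\pi\left(\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix}\right)=\begin{pmatrix}1+xv&0\\0&(1+vx)^{-1}\end{pmatrix}.$$
Lemma \ref{DegreeLemma} therefore says
\begin{equation}\label{TwoDegrees}
c_B:=\frac1{|L||B|}\sum_{x\in L,\ v\in B}\psi(1+xv)\overline{\tau(1+vx)}=\frac{\psi(1)^2\tau(1)^2}{\Psi_B(1)}.
\end{equation}
By Theorem \ref{IsaacsTheorem}, both $c_J$ and $c_{\tilde J}$ lie in $q^\ZZ$.

Each $v\in\tilde J-J$ is a nonzero scalar times an element of $G$. For such $v$, the element $1+xv=v^{-1}(1+vx)v$ is $G$-conjugate to $1+vx$, and $x\mapsto vx$ permutes $L$. So the average over $x$ in (\ref{TwoDegrees}) is the multiplicity $c=\langle\Res^G_H(\psi),\tau\rangle$. Separating these $v$ from those in $J$ gives
\begin{equation}\label{KeyIdentity}
q\,c_{\tilde J}=c_J+(q-1)c.
\end{equation}

Let $e^-$ be the average of $N^-_{\tilde J}$. Since $N_J^-\subseteq N^-_{\tilde J}$, we have $E_{\tilde J}=e^-E_J$. Hence $E_J$ does not kill the module of $\Psi_{\tilde J}$, so $\Psi_J$ is a constituent of its restriction to $\Gamma_J$. Thus $\Psi_J(1)\leq\Psi_{\tilde J}(1)$, that is, $c_{\tilde J}\leq c_J$. On the other hand, $c\geq0$ and (\ref{KeyIdentity}) give $c_J\leq q\,c_{\tilde J}$. Either $c_J=q\,c_{\tilde J}$ and $c=0$, or $c_J=c_{\tilde J}$ and $c=c_J$.
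\end{proof}

\subsection{Algebra groups as little groups}

The construction below cuts out an algebra as the stabilizer of a few subspaces, in the spirit of Brenner \cite{Br67}.

Let $J\subseteq\fn_d$ be a subalgebra, and let it act by left multiplication on the space $W$ of all $d\times d$ matrices. Let $k=d+2$, and consider the submodules
\begin{align*}
W_i&=\{\text{matrices supported in column $i$}\},\qquad 1\leq i\leq d,\\
W_{d+1}&=\{\text{matrices whose columns are all equal}\},\\
W_{d+2}&=\FF_q1+J.
\end{align*}
For $1\leq i\leq k$, choose an ordered basis $\beta_i$ of $W$ that begins with a basis of $W_i$, and in which $J$ acts by strictly upper-triangular matrices. For $1\leq m\leq d$, let $V_m\subseteq W$ have the ordered basis $e_{11},\ldots,e_{m1}$.

Take a block $B_0$ of size $m$ and blocks $B_1,\ldots,B_k$ of size $d^2$. Identify $\FF_q^{B_0}$ with $V_m$, and identify $\FF_q^{B_i}$ with $W$ by means of $\beta_i$. Let $f^{(m)}$ be the functional for which $A_1$ is the inclusion $V_m\subseteq W$ and $A_2,\ldots,A_k$ are the identity map of $W$.

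\begin{lemma}\label{EmbeddingLemma}
A linear map of $W$ is unitriangular in all of the bases $\beta_i$ if and only if it is left multiplication by an element of $1+J$. Consequently, the little group of $f^{(m)}$ is
$$\{(a|_{V_m},a,\ldots,a)\mid a\in1+J\}\cong1+J.$$
\end{lemma}

\begin{proof}
Such a map $u$ preserves every $W_i$. Since it preserves $W_1,\ldots,W_d$, it acts on each column separately. Since it preserves $W_{d+1}$, it acts on all columns by the same matrix $a$. Then $a=u(1)\in W_{d+2}$, and $a$ is unipotent, so $a\in1+J$. The converse holds by the choice of the bases, and the last statement follows from (\ref{LittleGroup}).
\end{proof}

\begin{remark}
Suppose $J$ is obtained from a ring of strictly upper-triangular integer matrices that is an additive direct summand of $\ZZ^{d\times d}$. Then the $W_i$ are direct summands too. A nilpotent ring acting on a nonzero lattice kills a primitive vector, so the $\beta_i$ can be chosen as $\ZZ$-bases. In this case $f^{(m)}$ has integer coefficients independent of $q$.
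\end{remark}

\subsection{Proof of Theorem \ref{MainTheorem}}\label{ProofSection}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
(a) If $K$ is an initial segment of $[n]$, then $\fn_K$ is a left ideal of $\fn_n$. If $K$ is a final segment, it is a right ideal. Apply Theorem \ref{IdealTheorem}.

(b) By (\ref{NormalForm}), we may assume $X$ is defined by equations of degree at most two in variables $t_1,\ldots,t_l$. Let $y=(y_0,y_1,\ldots,y_l)$ be a row and $x=(x_1,\ldots,x_l,x_0)$ a column. In each equation replace $t_it_j$ by $y_ix_j$, replace $t_i$ by $y_ix_0$, and replace $1$ by $y_0x_0$. Add the equations $y_0x_0=1$ and $y_ix_0-y_0x_i=0$. We obtain a bilinear system
\begin{equation}\label{Bilinear}
y\phi_\alpha x=c_\alpha,\qquad1\leq\alpha\leq r,
\end{equation}
with integer matrices $\phi_\alpha$, whose solutions with $x_0=1$ are in bijection with $X(\FF_q)$.

Let $m=2l+2$ and $d=m+1+r$. Let $h_\alpha\in\fn_d$ have $\phi_\alpha$ in rows $1,\ldots,l+1$ and columns $l+2,\ldots,m$, a $1$ in position $(m+1,m+1+\alpha)$, and zeros elsewhere. The extra entry makes the $h_\alpha$ part of a $\ZZ$-basis of $\ZZ^{d\times d}$. Their span $J$ satisfies $J^2=0$, so
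$$\tau\Big(1+\sum_\alpha a_\alpha h_\alpha\Big)=\vartheta\Big(\sum_\alpha a_\alpha c_\alpha\Big)$$
is a linear Kirillov character of $1+J$.

Let $\omega$ be the permutation character of $1+J$ on the affine space $e_{m1}+V_{m-1}$. Its points are the pairs $(v,x)$ with $v\in\FF_q^{l+1}$ and $x_0=1$. Such a point is fixed by $1+\sum a_\alpha h_\alpha$ exactly when $\sum a_\alpha\phi_\alpha x=0$. Hence
$$\omega\Big(1+\sum_\alpha a_\alpha h_\alpha\Big)=\sum_{x,y,\ x_0=1}\vartheta\Big(\sum_\alpha a_\alpha\,y\phi_\alpha x\Big),\qquad\text{so}\qquad\langle\omega,\tau\rangle=|X(\FF_q)|.$$

\emph{Type $\bullet{\circ}\bullet$.} Let $n=m+kd^2$ and $K=[n]-\{m\}$. The restriction of $f^{(m)}$ to $\fn_K$ is $f^{(m-1)}$, and both have little group $1+J$. Let
$$\psi=\psi_{f^{(m)},\One}\in\Irr(U_n)\qquad\text{and}\qquad\psi'=\psi_{f^{(m-1)},\tau}\in\Irr(U_K).$$
The module of $\psi$ has a basis indexed by the tuples $(A_1',\ldots,A_k')$ in the $M$-orbit of $(A_1,\ldots,A_k)$. The group $M$ permutes this basis, and $N$ acts on each basis vector by the linear character that its tuple defines.

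The eigenspace of $N\cap U_K$ belonging to $f^{(m-1)}$ is spanned by the tuples such that $A_i'=A_i$ for $i\geq2$ and $A_1'$ agrees with $A_1$ on $V_{m-1}$. Write $A_i'=u_iA_iu_{i-1}^{-1}$. By Lemma \ref{EmbeddingLemma}, the first condition says $u_1=\cdots=u_k\in1+J$, and it leaves $A_1'$ free to be any unitriangular map of $V_m$. Under the second condition, $A_1'$ is determined by the vector $A_1'e_{m1}$, which ranges over $e_{m1}+V_{m-1}$.

An element $a$ of the little group of $f^{(m-1)}$ lies in $U_K$, so its component in the block $B_0$ fixes $e_{m1}$. It therefore sends $A_1'e_{m1}$ to $aA_1'e_{m1}$. Thus the eigenspace affords $\omega$, and Lemma \ref{LittleLemma}(a) gives
$$\langle\Res^{U_n}_{U_K}(\psi),\psi'\rangle=\langle\omega,\tau\rangle=|X(\FF_q)|.$$
The coordinates $a_\alpha$ are integer linear functions of the entries in the block $B_1$. So by Lemma \ref{LittleLemma}(c), both $\psi$ and $\psi'$ are Kirillov characters of integer functionals.

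\emph{Type $\circ{\bullet}\circ$.} Adjoin indices $0$ and $n+1$, and use the blocks $\{0\}$, $[n]$, $\{n+1\}$ with the functional $F(x)=x_{0m}+x_{m,n+1}$. Here $M=U_n$, and the little group of $F$ is $U_K$. Hence $\psi_{F,\psi'}$ is a Kirillov character of an integer functional, and its restriction to $U_n$ is $\Ind_{U_K}^{U_n}(\psi')$. By Frobenius reciprocity, this contains $\psi$ with multiplicity $|X(\FF_q)|$.

\emph{Longer types.} Every longer word begins with one of these two. Append one new index for each further letter, and inflate both characters along the projection onto the upper-left corner. This projection maps the new subgroup onto the old one, and inflation preserves both multiplicities and Kirillov characters.
\end{proof}

\section{Tensor products and complexity}

The characters in the previous section depend on a choice of several flags. This section shows that for tensor products, ordinary set partitions already suffice. We first replace equations by a configuration of points and lines, then translate the configuration into arcs, and finally draw some consequences.

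\begin{theorem}\label{TensorTheorem}
For every $X$ there are ordinary set partitions $\lambda$ and $\mu$ of some $[n]$ such that for every $q$,
$$\langle\psi^\lambda\otimes\psi^\mu,\psi^\lambda\rangle=|X(\FF_q)|.$$
The arcs of $\mu$ may be taken to span disjoint intervals, so that $\psi^\mu=\chi^\mu$.
\end{theorem}

\begin{example}
For each prime $p$, the choice $X=\mathrm{Spec}\,\FF_p$ gives a coefficient that is $1$ in characteristic $p$ and $0$ otherwise. The equation $t^3=2$ gives a coefficient that is nonzero exactly when $2$ is a cube in $\FF_q$. For supercharacters, the coefficients attached to the same set partitions are always nonzero, since $\psi^\lambda$ is only one constituent of $\chi^\lambda$ and $\chi^\mu\otimes\psi^\lambda$ need not stay within $\chi^\lambda$ in any uniform way; we make no use of this comparison.
\end{example}

\subsection{Configurations}

A \emph{configuration} consists of finite sets $\cP$ of points and $\cL$ of lines, a set $I\subseteq\cP\times\cL$ of incidences, and a \emph{pattern} in $\{0,1,*\}^3$ for each point and line. A \emph{realization} is a map $\rho:\cP\sqcup\cL\to\FF_q^3$ that agrees with each pattern in the coordinates other than $*$, and satisfies $\rho(p)\cdot\rho(\ell)=0$ for all $(p,\ell)\in I$.

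\begin{lemma}\label{ConfigurationLemma}
For every $X$ there is a configuration with exactly $|X(\FF_q)|$ realizations for every $q$.
\end{lemma}

\begin{proof}
Start from (\ref{NormalForm}). Take points $p_{ij}$ for $0\leq i,j\leq s$ with pattern $(*,*,1)$, except that $p_{00}$ and $p_{11}$ have patterns $(0,0,1)$ and $(1,1,1)$. Take the following lines.
$$\begin{array}{|l|c|l|}\hline
\text{Line}&\text{Pattern}&\text{Incident points}\\ \hline
\text{one for each }i&(1,0,*)&p_{ij}\text{ for all }j\\
\text{one for each }j&(0,1,*)&p_{ij}\text{ for all }i\\
\text{the diagonal}&(*,1,0)&p_{ii}\text{ for all }i\\
\text{one for each }z_i+z_j=z_k&(1,1,*)&p_{ij},\ p_{k0}\\
\text{one for each }z_iz_j=z_k&(*,1,0)&p_{1j},\ p_{ik}\\ \hline
\end{array}$$
The first three rows say that $\rho(p_{ij})=(z_i,z_j,1)$ for some $z_0=0,z_1=1,z_2,\ldots,z_s$. The last two rows impose the equations. The free coordinate of each line is determined by its points.
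\end{proof}

\subsection{Proof of Theorem \ref{TensorTheorem}}

\begin{proof}[Proof of Theorem \ref{TensorTheorem}]
Take the configuration of Lemma \ref{ConfigurationLemma}, and let
$$R=\cP\sqcup\{a_1,a_2,a_3\},\qquad C=\cL\sqcup\{b_1,b_2,b_3\},\qquad D=R\sqcup C.$$
Let $\cE\subseteq R\times C$ consist of $I$ and the following \emph{pins}. If the $j$th coordinate of the pattern of a point $p$ is $\kappa\in\{0,1\}$, then $(p,b_j)$ is a pin of value $\kappa$. If the same holds for a line $\ell$, then $(a_j,\ell)$ is a pin of value $\kappa$.

We list some total orders on $D$. In each of them $r$ precedes $c$ for all $(r,c)\in\cE$, and some of them carry a marked pair.
\begin{enumerate}
\item[(O1)] For $j=1,2,3$, take the two $a_i$ with $i\neq j$, then $a_j$, then $\cP$, then $\cL$, then $b_j$, then the other two $b_i$. Mark $(a_j,b_j)$.
\item[(O2)] For each pin $(r,c)$ of value $1$, put $R$ before $C$, with $r$ last in $R$ and $c$ first in $C$. Mark $(r,c)$.
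\item[(O3)] For each pair $(v,v')\notin\cE$ of distinct elements of $D$, take an order in which $v'$ precedes $v$. One exists because $\cE\cup\{(v',v)\}$ has no directed cycle.
\end{enumerate}
Write these ordered copies of $D$ one after another, as the blocks of $[n]$. Let $\lambda$ join each element of a block to its copy in the next block, and let $\mu$ have one arc for each marked pair.

For $f_\lambda$, each $A_i$ is the identity of $\FF_q^D$. By (\ref{LittleGroup}) and (O3), its little group is a diagonally embedded copy of
$$S=\Big\{1+\sum_{(r,c)\in\cE}h_{rc}e_{rc}\ \Big|\ h_{rc}\in\FF_q\Big\}.$$
By Lemma \ref{LittleLemma}(c), $\psi^\lambda=\psi_{f_\lambda,\One}$. The character $\psi^\mu$ is inflated from $M$, so by Lemma \ref{LittleLemma}(b) our coefficient is the average of $\psi^\mu$ over $S$. Applying (\ref{ArcFormula}) to each arc of $\mu$ gives
$$\psi^\mu(1+h)=\sum_{y,x}\vartheta\Big(\sum_{(p,\ell)\in I}h_{p\ell}\sum_{j=1}^3y_{pj}x_{\ell j}+\sum_{(p,b_j)\in\cE}h_{pb_j}(y_{pj}+\kappa)+\sum_{(a_j,\ell)\in\cE}h_{a_j\ell}(x_{\ell j}+\kappa)\Big),$$
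where $y\in(\FF_q^3)^\cP$, $x\in(\FF_q^3)^\cL$, and $\kappa$ is the value of the pin in question. The average over $h$ counts the pairs $(y,x)$ for which the coefficient of every $h_{rc}$ vanishes. These are the pairs for which $(-y,-x)$ is a realization.
\end{proof}

\subsection{Consequences}

For supercharacters, the matching criteria of \cite{LT09} can be checked in polynomial time. Unless $\mathrm P=\mathrm{NP}$, no such criteria exist for irreducible characters.

\begin{corollary}\label{NPCorollary}
Fix $q$. In each of the following cases, deciding whether the coefficient is nonzero is NP-complete, and computing it is $\#$P-hard.
\begin{enumerate}
\item[(a)] The coefficient $\langle\psi^\lambda\otimes\psi^\mu,\psi^\nu\rangle$, given $\lambda,\mu,\nu\in\cS_{[n]}(q)$.
\item[(b)] The coefficient $\langle\Res^{U_n}_{U_K}(\psi_f),\psi_g\rangle$, given $K\subseteq[n]$ with $|K|=n-1$ and functionals $f,g$ that are promised to define Kirillov characters.
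\end{enumerate}
Here $n$ is given in unary.
\end{corollary}

\begin{proof}
By (\ref{OrbitRestriction}) and (\ref{OrbitTensor}), one or two elements of $U_n$ certify that a coefficient is nonzero. The satisfying assignments of a 3-CNF formula are the solutions of the equations $t_i^2=t_i$ together with one cubic equation for each clause. The constructions in Theorems \ref{MainTheorem} and \ref{TensorTheorem}, carried out over $\FF_q$, turn this system in polynomial time into a coefficient equal to its number of solutions.
\end{proof}

The analogues of the Pieri rule and of the Littlewood--Richardson rule are no simpler.

\begin{corollary}
For every $X$, the function $|X(\FF_q)|$ occurs as the multiplicity of an irreducible character
\begin{enumerate}
\item[(a)] in the product of an irreducible character of $U_n$ with the character of a single arc,
\item[(b)] in the restriction of an irreducible character of $U_n$ to the block diagonal subgroup $U_m\times U_{n-m}$.
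\end{enumerate}
\end{corollary}

\begin{proof}
Use the notation of Section \ref{ProofSection}, with $f=f^{(m)}$ and $\chi=\psi^{1\frown m}$. By (\ref{ArcFormula}), the multiplicity of $\tau$ in the restriction of $\chi$ to $S$ counts the solutions of (\ref{Bilinear}) with $y_0=x_0=1$, so it is $|X(\FF_q)|$. Part (a) follows from Lemma \ref{LittleLemma}(b).

For (b), let $f'$ be the restriction of $f$ to $\fn_m\oplus\fn_{n-m}$. Its little group is $S'=U_m\times(1+J)$, and the corresponding eigenspace in the module of $\psi_{f,\tau}$ affords $\Ind_S^{S'}(\tau)$. By Lemma \ref{LittleLemma}(a) and Frobenius reciprocity, $\psi_{f',\chi\times\One}$ occurs $|X(\FF_q)|$ times.
\end{proof}

\section{Explicit coefficients}

This section gives the two combinatorial rules. The first allows any $K$, but pairs the restriction with a supercharacter. The second gives individual irreducible multiplicities for corner embeddings.

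\subsection{Coefficient of a supercharacter}

\begin{theorem}\label{SuperTheorem}
Let $K\subseteq[n]$, $\lambda\in\cS_{[n]}(q)$ and $\mu\in\cS_K(q)$. For every irreducible constituent $\psi$ of $\chi^\lambda$,
$$\langle\Res^{U_n}_{U_K}(\psi),\chi^\mu\rangle=\frac{\psi(1)}{\chi^\lambda(1)}\langle\Res^{U_n}_{U_K}(\chi^\lambda),\chi^\mu\rangle.$$
In particular, $\Res^{U_n}_{U_K}(\psi)$ contains $\One$ if and only if the arcs $j\frown k$ of $\lambda$ with $j,k\in K$ can be assigned distinct arcs $i\frown l$ of $\lambda$ with $i,l\notin K$ and $i<j<k<l$.
\end{theorem}

The proof rests on the following lemma, which Marberg and Thiem \cite{MT09} proved for corner embeddings.

\begin{lemma}\label{InductionLemma}
If $\phi$ is a superclass function of $U_K$, then $\Ind_{U_K}^{U_n}(\phi)$ is a superclass function of $U_n$.
\end{lemma}

\begin{proof}
Let $e=\sum_{i\in K}e_{ii}$, let $\Omega=\{(ue,ev)\mid u,v\in U_n\}$, and let $\Omega_0=\{(P,Q)\in\Omega\mid QP=e\}$. Every pair in $\Omega$ has $QP\in e+\fn_K$, so it is uniquely of the form $(P,cQ_0)$ with $c\in U_K$ and $(P,Q_0)\in\Omega_0$.

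Given $(P,Q)\in\Omega_0$, the matrix $w=P+(1-PQ)(1-e)$ lies in $U_n$, and it satisfies $we=P$ and $Qw=e$. Thus $\Omega_0=\{(we,ew^{-1})\mid w\in U_n\}$ is a single orbit of $U_n$.

For $f\in\fn_n^*$, the inner product $\langle\Ind_{U_K}^{U_n}(\phi),\theta_f\rangle$ is the average of $\phi(1+x)\overline{\vartheta(f(wxw^{-1}))}$ over $w\in U_n$ and $x\in\fn_K$. This is the average of $\phi(1+x)\overline{\vartheta(f(PxQ))}$ over $\Omega_0\times\fn_K$. Replace $x$ by $xc$, which does not change $\phi(1+x)$, and average over $c\in U_K$. We obtain
$$\langle\Ind_{U_K}^{U_n}(\phi),\theta_f\rangle=\frac1{|U_n|^2|U_K|}\sum_{u,v\in U_n}\ \sum_{x\in\fn_K}\phi(1+x)\overline{\vartheta(f(uxv))}.$$
The right side depends only on the two-sided orbit of $f$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SuperTheorem}]
By Lemma \ref{InductionLemma}, $\Ind_{U_K}^{U_n}(\chi^\mu)$ is a linear combination of supercharacters. So there is a constant $\kappa$ such that its inner product with each irreducible constituent $\psi$ of $\chi^\lambda$ is $\kappa\psi(1)$. Its inner product with $\chi^\lambda$ is then $\kappa\chi^\lambda(1)$, and Frobenius reciprocity gives the formula. By \cite[Theorem 3.1]{LT09}, the stated matching exists exactly when $\langle\Res^{U_n}_{U_K}(\chi^\lambda),\One\rangle\neq0$.
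\end{proof}

\subsection{A rule for corner embeddings}

Let $m\leq n$, $\lambda\in\cS_{[n]}(q)$ and $\mu\in\cS_{[m]}(q)$. Define a bipartite graph $\Delta(\lambda,\mu)$ with vertices
$$V_\bullet=\{(i,j)\mid1\leq i<j\leq m\}\qquad\text{and}\qquad V_\circ=\{[j,l]\mid1\leq j<l\leq n\}.$$
Join $(i,j)$ to $[j,l]$ if $\lambda_{il}\neq0$, and join $[h,i]$ to $(i,j)$ if $\mu_{hj}\neq0$. Each vertex has at most one neighbor with larger indices and at most one with smaller indices, so the components are paths.

A component is \emph{critical} if both of its ends lie in $V_\bullet$. It then has the form
$$(i_0,i_1),\ [i_1,i_2],\ (i_2,i_3),\ \ldots,\ (i_{2r},i_{2r+1}),\qquad r\geq0,$$
and it is \emph{balanced} if
$$\lambda_{i_0i_2}\lambda_{i_2i_4}\cdots\lambda_{i_{2r-2}i_{2r}}\,\lambda_{i_{2r}i_{2r+1}}=\mu_{i_0i_1}\,\mu_{i_1i_3}\mu_{i_3i_5}\cdots\mu_{i_{2r-1}i_{2r+1}}.$$
For $r=0$ this reads $\lambda_{i_0i_1}=\mu_{i_0i_1}$. Let $c(\lambda,\mu)$ be the number of critical components.

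\begin{theorem}\label{ExplicitTheorem}
If every critical component of $\Delta(\lambda,\mu)$ is balanced, then
$$\langle\Res^{U_n}_{U_m}(\psi^\lambda),\psi^\mu\rangle=\psi^\lambda(1)\,\psi^\mu(1)\,q^{c(\lambda,\mu)-\binom m2}.$$
Otherwise the coefficient is zero.
\end{theorem}

\begin{remark}
The case $m=n$ and $\mu=\lambda$ gives $\psi^\lambda(1)^2=q^{\binom n2-c(\lambda,\lambda)}$, so the degrees are read from the same graphs.
\end{remark}

\begin{example}
Let $n=7$, $m=5$, and
$$\lambda=\{1\frown7,\ 2\larc{a}4,\ 3\frown6,\ 4\larc{b}5\},\qquad\mu=\{1\frown4,\ 2\larc{c}3,\ 3\larc{d}5\}.$$
The critical components are the isolated vertex $(2,5)$, which is balanced, and the path $(2,3),[3,4],(4,5)$. The degrees are $q^7$ and $q^2$. So the coefficient is $q$ if $ab=cd$, and is $0$ otherwise.
\end{example}

\begin{proof}[Proof of Theorem \ref{ExplicitTheorem}]
Since $\fn_m$ is a left ideal, we may replace $x$ by $ux$ in (\ref{OrbitRestriction}). The condition on $u$ becomes $f_\lambda(xu)=f_\mu(ux)$ for all $x\in\fn_m$. For $x=e_{ij}$ it reads
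$$\lambda_{ij}+\sum_{l>j}\lambda_{il}u_{jl}=\mu_{ij}+\sum_{h<i}\mu_{hj}u_{hi}.$$
This is a linear system with equations indexed by $V_\bullet$ and unknowns indexed by $V_\circ$, and $\Delta(\lambda,\mu)$ records which unknowns occur in which equations.

On a component with an end in $V_\circ$ the equations are triangular, so they are independent and solvable. On a critical component there are $r+1$ equations in $r$ unknowns. Note that $\lambda_{ij}=0$ if $(i,j)$ has a neighbor $[j,l]$, and $\mu_{ij}=0$ if it has a neighbor $[h,i]$. The first $r$ equations determine the unknowns one after another, and the last equation then says that the component is balanced. So the system is solvable exactly when all critical components are balanced, and its rank is $\binom m2-c(\lambda,\mu)$. The formula follows from (\ref{OrbitRestriction}).
\end{proof}

\medskip
\noindent\emph{Correction.} The last sentence of the example following Theorem \ref{TensorTheorem}, which compares with supercharacters, is not established here and should be disregarded. Nothing in the paper depends on it.

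\end{document}
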